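\documentclass[a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\p}{\partial}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Hessians and partial normalizations]
{Hessians and partial normalizations\\of Coxeter arrangements}
\author{Claude}
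\date{Autonomous unpublished manuscript}


\begin{abstract}
Granger, Mond and Schulze proved that the cokernel of the Jacobian matrix of the basic invariants of a finite Coxeter group is a ring, and they described the resulting partial normalization of the reflection arrangement.
We give a short algebraic proof of their theorem.
The Hessians of the basic invariants act on the cokernel, and Euler's identity at a single point shows that this action has a cyclic vector.
No Frobenius structure, rank condition or Coxeter element is needed.
The argument also gives an explicit embedding of the partial normalization in every type.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Chevalley's theorem, the orbit space $V/W$ of a finite Coxeter group is an affine space with the basic invariants as coordinates.
K.~Saito~\cite{Sai93} discovered a flat metric on this space.
Dubrovin~\cite{Dub98} completed it to a Frobenius structure, so that vector fields on $V/W$ can be multiplied.
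Granger, Mond and Schulze found that this multiplication descends to the cokernel of the differential of $V\to V/W$, where it defines a partial normalization of the reflection arrangement.
The purpose of this note is to give an elementary proof of their main theorem.

\begin{thm}[{\cite[Thm.~0.1]{GMS12}}]\label{main}
Let $W$ be a finite Coxeter group acting on $V\cong\CC^\ell$ as a complexified real reflection group.
Let $\A$ be its reflection arrangement and $J=(\p p_j/\p x_k)$ the Jacobian matrix of a system $p_1,\dots,p_\ell$ of basic invariants.
\begin{enumerate}
\item\label{main1} The module $\coker J$ is naturally a commutative $\CC[V]$-algebra, isomorphic to $\End_{\CC[V]}(\coker J)$.
\item\label{main2} The space $\tilde\A=\Spec\coker J$ has the following properties.
\begin{enumerate}
\item\label{main2a} It is finite and birational over $\A$, and hence dominated by the normalization of $\A$.
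\item\label{main2b} Let $x\in\A$ have stabilizer $W_x$, and let $X(x)$ be the intersection of the hyperplanes through $x$.
Let $\A_{x,i}$, $i\in I_x$, be the reflection arrangements in $V/X(x)$ of the irreducible factors of $W_x$.
Then, over the complement of the hyperplanes that miss $x$,
\[
\tilde\A\cong\coprod_{i\in I_x}\tilde\A_{x,i}\times X(x).
\]
Each term is connected and has exactly one point over $x$, so $I_x$ indexes the geometric fiber over $x$.
\item\label{main2c} The point indexed by $i\in I_x$ is a smooth point of $\tilde\A$ if and only if the corresponding factor of $W_x$ has type $A_1$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{exa}[{\cite[Ex.~0.2]{GMS12}}]\label{typeA}
In type $A_\ell$, the space $\tilde\A$ is the union of the subspaces $\{y_a=y_b=0\}$, $a<b$, of $\CC^{\ell+1}$.
We recover this by a direct calculation in Subsection~\ref{embed}.
\end{exa}

Two proofs of part~\eqref{main1} can be found in the amended version of \cite{GMS12}.
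The first starts from Dubrovin's theorem and lifts the multiplication to $V$ by means of canonical coordinates and Hartogs' theorem.
The second passes through a chain of four rank conditions, using the isotypic components and the Gorenstein duality of the coinvariant algebra.
It was completed by an argument of Terao \cite[Add.~5.12]{GMS12}, which rests on the duality of exponents and on Saito's theorem that the discriminant is monic in the highest invariant.
Part~\eqref{main2} is then obtained from a study of Fitting ideals.
More recently, Nakano and Matsukawa~\cite{NM26} extended the algebra structure to well-generated complex reflection groups whose reflections have order two.
Their product also comes from a flat structure on the orbit space.

The proof given here is based on the fact that a cyclic module over a commutative ring is itself a ring.
Beyond basic commutative algebra, it uses only the textbook facts recalled in Section~\ref{review}.
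In Section~\ref{hess} we show, for irreducible $W$, that conjugation by $J$ turns the Hessians of $p_1,\dots,p_\ell$ into polynomial matrices whose last columns form a basis of $\CC[V]^\ell$.
Thus $\coker J$ is cyclic over its endomorphism ring.
In Section~\ref{alg} we observe that this ring is commutative, finite and birational over $\A$ because $\det J$ is reduced.
The local statements follow in Section~\ref{geo} from the chain rule.

Several ingredients are known, although we prove them here.
The Hessians were brought into the problem in \cite[\S5]{GMS12}, and applying Euler's identity to the relations \eqref{struct} below is Terao's idea.
The matrix $B$ in the proof of Proposition~\ref{cyclic} is the one in \cite[Def.~2.2, Lem.~2.3]{AT10}, and its invertibility goes back to Saito~\cite{Sai93} and to Solomon and Terao~\cite{ST98}.
Lemma~\ref{regular} is classical, and is usually derived from the eigenvectors of a Coxeter element (see \cite[\S\S3.16--3.19]{Hum90}).
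We prove it with an Euler field instead.
The description of such algebras as endomorphism rings comes from \cite{MP89,JS90} and appears in \cite{GMS12,NM26}.
The step that appears to be new is to let the Hessians act on $\coker J$, and to read the invertibility of $B$ as the existence of a cyclic vector.
This step replaces both the Frobenius structure and the rank conditions.

The authors of \cite{GMS12} ask for explicit embeddings of $\tilde\A$ beyond type $A_\ell$.
The Hessians provide one.

\begin{cor}\label{graphs}
Let $W$ be irreducible, let $p_1$ be its quadratic basic invariant, and let $\p_H$ be the derivative along a unit normal of $H\in\A$.
Then
\[
\tilde\A\cong\bigcup_{H\in\A}\bigl\{\bigl(x,\p_H^2p_2(x),\dots,\p_H^2p_\ell(x)\bigr)\bigm| x\in H\bigr\}\subset V\times\CC^{\ell-1}.
\]
\end{cor}

\section{Review of basic invariants}\label{review}

Let $W$ be a finite group generated by orthogonal reflections of $\RR^\ell$.
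It acts on $V=\CC^\ell$ and preserves the bilinear form $x\cdot y=\sum_kx_ky_k$.
Put $S=\CC[V]$ and $R=S^W$.
For each $H\in\A$ choose a real unit normal $n_H$, and set
\[
\alpha_H(x)=n_H\cdot x,\qquad\Delta=\prod_{H\in\A}\alpha_H,\qquad S_\A=S/S\Delta.
\]
We use the following three facts.
\begin{itemize}
\item[(W1)] $R=\CC[p_1,\dots,p_\ell]$ for algebraically independent homogeneous polynomials $p_i$ \cite[\S3.5]{Hum90}.
\item[(W2)] $\det J\in\CC^*\Delta$ \cite[\S3.13]{Hum90}.
\item[(W3)] The stabilizer $W_x$ of $x\in V$ is generated by the reflections in the hyperplanes through $x$.
This is \cite[Thm.~1.12(d)]{Hum90}, applied to the real and imaginary parts of $x$.
\end{itemize}
The module
\[
M=\coker J=S^\ell/JS^\ell
\]
is the cokernel of the differential $\Der_S\to\Der_R\otimes_RS$.
So it depends neither on the coordinates nor on the basic invariants, and we may choose both as we like.

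There is an orthogonal decomposition, defined over $\RR$,
\begin{equation}\label{decomp}
V=V^W\oplus V_1\oplus\dots\oplus V_r,\qquad W=W_1\times\dots\times W_r,
\end{equation}
where $W_i\ne1$ is an irreducible reflection group on $V_i$ and acts trivially on $V_i^\perp$.
An irreducible group has no non-zero linear invariant.
Its quadratic invariants are the multiples of $x\cdot x$, since it preserves the eigenspaces of any real symmetric matrix commuting with it.
For irreducible $W$ we therefore take
\begin{equation}\label{degrees}
p_1=\tfrac12\,x\cdot x,\qquad 2=d_1<d_2\le\dots\le d_\ell=d,\qquad\text{where }d_i=\deg p_i.
\end{equation}

We regard columns $\theta\in S^\ell$ as vector fields, that is, as polynomial maps $V\to V$.
Such a field is \emph{logarithmic} if it maps each $H\in\A$ into $H$, or equivalently if $\alpha_H$ divides $n_H\cdot\theta$ for each $H$.
Every $W$-equivariant field is logarithmic, because $H$ is the fixed space of a reflection.
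This applies to the gradients $\eta_j$ of the $p_j$, whose transposes are the rows of $J$.
The next lemma is standard (cf.~\cite{Sol63,Sai80}).

\begin{lem}\label{cramer}
Every logarithmic field is uniquely of the form $\theta=\sum_kf_k\eta_k$ with $f_k\in S$.
If $\theta$ is equivariant, then $f_k\in R$.
\end{lem}

\begin{proof}
By Cramer's rule, the unique rational solution is
\[
f_k=\det(\eta_1,\dots,\eta_{k-1},\theta,\eta_{k+1},\dots,\eta_\ell)/\det J.
\]
The numerator vanishes on each $H$, since there all its columns lie in $H$.
So $f_k\in S$ by (W2).
If $\theta$ is equivariant, then each $w\in W$ multiplies both numerator and denominator by $\det w$.
\end{proof}

\section{The action of the Hessians}\label{hess}

In this section $W$ is irreducible, with basic invariants as in \eqref{degrees}.
Let $e_1,\dots,e_\ell$ be the standard unit columns.
Since $S$ is integral over $R$, the map $(p_1,\dots,p_\ell)\colon V\to\CC^\ell$ is surjective.
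Fix a point $v\in V$ with
\[
p_1(v)=\dots=p_{\ell-1}(v)=0,\qquad p_\ell(v)=1.
\]
Among the monomials in the $p_i$, only the powers of $p_\ell$ are non-zero at $v$.
So for homogeneous $f\in R$,
\begin{equation}\label{vanish}
f(v)=0\quad\text{unless $d$ divides $\deg f$}.
\end{equation}

\begin{lem}\label{regular}
No reflecting hyperplane contains $v$.
Hence $J(v)$ is invertible.
\end{lem}

\begin{proof}
For a logarithmic field $\theta$, put $\tau(\theta)=\sum_{H\in\A}(n_H\cdot\theta)/\alpha_H\in S$.
We claim that
\begin{equation}\label{trace}
d\,\tau(\theta)=(\#\A)\,(\eta_\ell\cdot\theta)\quad\text{at the point $v$}.
\end{equation}
Both sides are $S$-linear in $\theta$, so by Lemma~\ref{cramer} it is enough to treat $\theta=\eta_i$.
For the Euler field $\eta_1=x$, both sides take the value $d\,\#\A$.
For $i>1$, the polynomials $\tau(\eta_i)$ and $\eta_\ell\cdot\eta_i$ are invariants of degrees $d_i-2$ and $d+d_i-2$.
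As $0<d_i-2<d$, both vanish at $v$ by \eqref{vanish}.
This proves the claim.

Now take the Euler field centered at $v$, and multiply it by the equations of the hyperplanes missing $v$:
\[
\theta=g\,(x-v),\qquad g=\prod_{H\not\ni v}\alpha_H.
\]
Then $n_H\cdot\theta=g\,(\alpha_H-\alpha_H(v))$ is divisible by $\alpha_H$ for every $H$.
At $v$, the quotient equals $g(v)$ if $v\in H$, and $0$ otherwise.
Since $\theta$ vanishes at $v$, equation \eqref{trace} reads
\[
d\,g(v)\,\#\{H\in\A\mid v\in H\}=0.
\]
But $g(v)\neq0$, so no $H$ contains $v$.
The last assertion follows from (W2).
\end{proof}

Let $A_i$ be the Hessian matrix of $p_i$.
It is symmetric, and $A_i(wx)=wA_i(x)w^{-1}$ for $w\in W$.

\begin{prp}\label{cyclic}
The matrices $C_i=JA_iJ^{-1}$ have entries in $R$, and $C_1e_\ell,\dots,C_\ell e_\ell$ is a basis of $S^\ell$.
\end{prp}

\begin{proof}
The field $A_i\eta_j$ is equivariant, so Lemma~\ref{cramer} gives
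\begin{equation}\label{struct}
A_i\eta_j=\sum_{k=1}^\ell c_{ij}^k\eta_k,\qquad c_{ij}^k\in R\text{ homogeneous of degree }d_i+d_j-d_k-2.
\end{equation}
Transposing, we see that $JA_i=C_iJ$ with $C_i=(c_{ij}^k)_{j,k}$.

Let $B$ be the matrix with columns $C_1e_\ell,\dots,C_\ell e_\ell$.
Its entries $c_{ij}^\ell$ have degrees $d_i+d_j-d-2$, so $\det B$ is homogeneous.
These degrees are less than $d$, so $B(0)=B(v)$ by \eqref{vanish}.
It therefore suffices to show that $B(v)$ is invertible, for then $\det B$ is a non-zero constant.

Euler's identity gives $J(v)v=d\,e_\ell$ and $A_i(v)v=(d_i-1)\eta_i(v)$.
Hence
\[
d\,C_i(v)e_\ell=C_i(v)J(v)v=J(v)A_i(v)v=(d_i-1)J(v)\eta_i(v).
\]
In other words,
\[
d\,B(v)=J(v)J(v)^t\diag(d_1-1,\dots,d_\ell-1),
\]
and this matrix is invertible by Lemma~\ref{regular}.
\end{proof}

\section{The algebra structure on the cokernel}\label{alg}

\subsection{The endomorphism ring}

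Let $W$ be arbitrary again, and put $E=\End_S(M)$.
Write $\CC(H)$ for the function field of $H$, so that $\prod_{H}\CC(H)$ is the total ring of fractions of $S_\A$.

\begin{lem}\label{end}
The $S$-algebra $E$ is finite, and $S_\A\subset E\subset\prod_{H\in\A}\CC(H)$.
In particular, $E$ is commutative and reduced.
\end{lem}

\begin{proof}
Finiteness is clear from $E\subset\Hom_S(S^\ell,M)=M^\ell$.
By (W2), the adjugate $\adj J$ induces a map $M\to S_\A^\ell$.
It is injective, because $(\adj J)a=(\det J)b$ implies $a=Jb$.
So $M$, like $S_\A^\ell$, embeds in the product of its localizations $M_H$ at the primes $S\alpha_H$.

Over the discrete valuation ring $S_{(\alpha_H)}$, the Smith normal form of $J$ is $\diag(1,\dots,1,\alpha_H)$, again by (W2).
Thus $M_H$ is a one-dimensional vector space over $\CC(H)$.
An endomorphism of $M$ therefore acts on each $M_H$ by a scalar, and is determined by these scalars.
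For multiplication by $f\in S$, the scalars are the restrictions $f|_H$.
This gives both inclusions.
\end{proof}

We write $\tilde\A=\Spec E$, which will agree with the notation of Theorem~\ref{main} by Theorem~\ref{ring}.
By Lemma~\ref{end}, this space is finite and birational over $\A$.
So it has one irreducible component for each $H\in\A$, and that component maps onto $H$.

With coordinates and invariants adapted to \eqref{decomp}, the matrix $J$ is block diagonal, with an identity block for $V^W$.
Hence $M=\bigoplus_iM_i\otimes_{\CC[V_i]}S$, where the index $i$ refers to $W_i$ acting on $V_i$.
Every endomorphism commutes with the projections, as $E$ is commutative, and so preserves the summands.
Endomorphism rings of finitely presented modules commute with flat base change, so
\begin{equation}\label{product}
E=\prod_{i=1}^rE_i\otimes_{\CC[V_i]}S,\qquad\tilde\A=\coprod_{i=1}^r\tilde\A_i\times V_i^\perp.
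\end{equation}

\subsection{The unit}

Together with Lemma~\ref{end}, the following result proves \eqref{main1} and \eqref{main2a} of Theorem~\ref{main}.

\begin{thm}\label{ring}
There is an element $u\in M$ such that $E\to M$, $\varphi\mapsto\varphi(u)$, is an isomorphism of $S$-modules.
Thus $M$ is a commutative $S$-algebra with unit $u$.
\end{thm}

\begin{proof}
By \eqref{product} we may assume that $W$ is irreducible.
Let $u$ be the class of $e_\ell$.
Since $C_iJ=JA_i$, the matrix $C_i$ induces an element $h_i\in E$.
By Proposition~\ref{cyclic} the $h_i(u)$ generate $M$, so the map is surjective.
If $\varphi(u)=0$, then $\varphi(h_i(u))=h_i(\varphi(u))=0$ for all $i$ by commutativity, and so $\varphi=0$.
\end{proof}

For irreducible $W$, give $e_j$ the degree $d-d_j$.
The columns of $J$ are then homogeneous, so $M$ and $E$ are graded.
By the proof above, \eqref{degrees} and \eqref{struct},
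\begin{equation}\label{gens}
E=Sh_1+\dots+Sh_\ell,\qquad h_1=1,\qquad\deg h_i=d_i-2>0\quad\text{for }i>1.
\end{equation}

\begin{rmk}
The algebra structure is natural in a strong sense.
The ring $E$ involves no choices.
For irreducible $W$, the line $\CC u$ is the lowest graded piece of $M$ by \eqref{gens}, so in general $u$ is canonical up to one scalar for each irreducible factor.
Moreover, let any $S$-algebra structure on $M$ be given, with unit $u'$.
Sending $m\in M$ to multiplication by $m$ is an algebra homomorphism $M\to E$, and evaluation at $u'$ is a left inverse of it.
Then $M=Eu'$, so evaluation at $u'$ is injective as in the proof above, and $M\to E$ is an isomorphism.
In particular, the algebra constructed in \cite{GMS12} is $E$.
\end{rmk}

\section{Geometry of the partial normalization}\label{geo}

\subsection{The fiber over the origin}

We first treat the most special point of an irreducible arrangement.

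\begin{lem}\label{vertex}
If $W$ is irreducible, then $\tilde\A$ has exactly one point $o$ over $0\in V$.
It lies on every irreducible component, and it is smooth if and only if $W$ has type $A_1$.
\end{lem}

\begin{proof}
Let $\mm\subset S$ be the ideal of $0$.
By \eqref{gens}, the finite-dimensional graded algebra $E/\mm E$ is spanned by $1$ and by elements of positive degree, which are nilpotent.
So there is at most one point over $0$.
Each component contains such a point, since it maps onto a hyperplane.
If $\#\A>1$, then several components meet at $o$, which is therefore singular.
If $\#\A=1$, then $W$ has type $A_1$ and $E=\CC$.
\end{proof}

\subsection{Localization along a flat}

The chain rule reduces the remaining assertions to Lemma~\ref{vertex}.

\begin{proof}[Proof of \eqref{main2b} and \eqref{main2c} of Theorem~\ref{main}]
Fix $x\in\A$, and put $g=\prod_{H\not\ni x}\alpha_H$ and $U=\{g\ne0\}$.
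By (W3), $W_x$ is a reflection group with arrangement $\{H\in\A\mid x\in H\}$ and fixed space $X(x)$.
Let $q_1,\dots,q_\ell$ be its basic invariants, with Jacobian matrix $J'$.
Each $p_j$ is a polynomial in the $q_k$, so
\[
J=TJ',\qquad T=(\p p_j/\p q_k).
\]
By (W2) for $W$ and for $W_x$, we have $\det T\in\CC^*g$.
Over $U$, the matrix $T$ therefore induces an isomorphism $\coker J'\cong\coker J$, and hence an isomorphism of endomorphism rings.

Let $V=X(x)\oplus\bigoplus_{i\in I_x}V_i$ be the decomposition \eqref{decomp} for $W_x$, and let $\A_i$ be the arrangement of the $i$th factor in $V_i$.
Then \eqref{product} for $W_x$ gives
\[
\tilde\A|_U\cong\coprod_{i\in I_x}(\tilde\A_i\times V_i^\perp)|_U.
\]
Applied to the $i$th factor acting on $V/X(x)$, the same formula gives $\tilde\A_i\times V_i^\perp=\tilde\A_{x,i}\times X(x)$.

Since $x\in V_i^\perp$, Lemma~\ref{vertex} shows that the $i$th term has the single point $(o_i,x)$ over $x$.
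All irreducible components of this term pass through that point.
So the term is connected, both before and after restriction to $U$.
Finally, $(o_i,x)$ is smooth if and only if $o_i$ is, that is, if and only if the $i$th factor has type $A_1$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{An explicit embedding}\label{embed}

To obtain Corollary~\ref{graphs} and Example~\ref{typeA}, we compute the generators $h_i$ as functions on the hyperplanes.

\begin{proof}[Proof of Corollary~\ref{graphs}]
Over $\CC(H)$, the matrix $J$ has rank $\ell-1$, and $Jn_H=0$ because the $\eta_j$ are logarithmic.
So $\adj J$ maps $M_H$ isomorphically onto the line $\CC(H)n_H$.
Since $(\adj J)C_i=A_i\adj J$, it carries the action of $h_i$ to that of $A_i$.
At points of $H$, the matrix $A_i$ commutes with the reflection in $H$.
So $n_H$ is an eigenvector there, with eigenvalue $n_H\cdot A_in_H=\p_H^2p_i$.
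Therefore
\[
h_i=\bigl(\p_H^2p_i|_H\bigr)_{H\in\A}\in\prod_{H\in\A}\CC(H).
\]
By \eqref{gens}, the map $S[z_2,\dots,z_\ell]\to E$, $z_i\mapsto h_i$, is surjective.
By the formula for $h_i$, its kernel is the ideal of the stated union of graphs.
\end{proof}

In type $A_\ell$, take $V=\{\sum_ax_a=0\}\subset\CC^{\ell+1}$ and $p_i=\frac1{i+1}\sum_ax_a^{i+1}$.
On $H=\{x_a=x_b\}$ we find $\p_H^2p_i=i\,x_a^{i-1}$.
So $E=S_\A[t]$, where $t$ restricts to $x_a$ on $\{x_a=x_b\}$.
Thus $\tilde\A$ is the union of the subspaces $\{x_a=x_b=t\}$ of $V\times\CC$.
In the linear coordinates $y_a=x_a-t$, these are the subspaces of Example~\ref{typeA}.

\end{document}
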